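\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VMO}{\mathsf{VMO_x}}
\newcommand{\DMO}{\mathsf{DMO_x}}

\begin{document}

\title[Gaussian estimates beyond Dini mean oscillation]{Gaussian estimates for parabolic systems in non-divergence form beyond Dini mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fundamental solution; Parabolic system in non-divergence form; Vanishing mean oscillation; Square Dini condition}

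\begin{abstract}
For second order parabolic systems in non-divergence form with $\VMO$ coefficients, we show that the fundamental solution is, to leading order, a Gaussian kernel multiplied by its own total mass. Under a square Dini condition, the Gaussian upper bound holds if and only if an explicit linear system of ordinary differential equations is uniformly stable. This covers all coefficients of Dini mean oscillation in $x$, and others, and the square Dini condition cannot be weakened. For scalar equations we obtain two-sided bounds in which both exponential rates and both polynomial corrections are optimal.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the fundamental solution of the operator
\[
Pu=\partial_t u-\A D^2u,\qquad \A D^2u:=A^{ij}(t,x)D_{ij}u.
\]
Here $u$ maps $\bR^{d+1}$ to $\bR^N$, repeated indices are summed, and $A^{ij}=A^{ji}$ are real measurable $N\times N$ matrices. Writing $\A(\xi,\zeta)=A^{ij}\xi_i\zeta_j$, we require that, for $\xi,\zeta\in\bR^d$ and $\eta\in\bR^N$,
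\begin{equation}\label{LH}
\langle \A(\xi,\xi)\eta,\eta\rangle\ge\lambda\abs{\xi}^2\abs{\eta}^2,\qquad \abs{\A(\xi,\zeta)\eta}\le\Lambda\abs{\xi}\abs{\zeta}\abs{\eta}.
\end{equation}
We also fix a number $\Lambda_*$ such that
\begin{equation}\label{star}
\operatorname{Re}\langle \A(\xi+\mathrm i\zeta,\xi+\mathrm i\zeta)\eta,\eta\rangle\ge-\Lambda_*\abs{\zeta}^2\abs{\eta}^2,\qquad \xi,\zeta\in\bR^d,\ \eta\in\mathbb C^N.
\end{equation}
One may always take $\Lambda_*=\Lambda+\Lambda^2/\lambda$. If each $A^{ij}$ is a symmetric matrix, in particular if $N=1$, one may take $\Lambda_*=\Lambda$.

Points are written $X=(t,x)$ and $Y=(s,y)$. A fundamental solution is a measurable matrix-valued function $\Gamma(X,Y)$, locally integrable in $Y$ and zero for $t\le s$, such that for $f\in C_c^\infty(\bR^{d+1})$ the solution of $Pu=f$ vanishing at early times is $u(X)=\int\Gamma(X,Y)f(Y)\,dY$. Its \emph{mass} is the matrix
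\[
m_Y(t)=\int_{\bR^d}\Gamma(t,x,Y)\,dx .
\]

Let $\bar\A_{y,r}(t)$ be the average of $\A(t,\cdot)$ over $B_r(y)$, and put
\[
\omega_p(r,Y)=\Big(\fint_s^{s+r^2}\!\!\fint_{B_r(y)}\abs{\A-\bar\A_{y,r}(t)}^p\,dx\,dt\Big)^{1/p},\qquad \omega(r)=\sup_{\rho\le r}\sup_Y\omega_1(\rho,Y).
\]
As usual, $\A\in\VMO$ means that $\omega(0+)=0$. The subclass $\DMO$ of coefficients of Dini mean oscillation in $x$ is defined by $\int_0^1\sup_Y\omega_1(r,Y)\,dr/r<\infty$. We shall use the weaker \emph{square Dini condition}
\begin{equation}\label{SD}
\sup_Y\int_0^1\frac{\omega_2(r,Y)^2}{r}\,dr<\infty .
\end{equation}

For $t>s$ set $\A_Y(t)=\bar\A_{y,\sqrt{t-s}}(t)$. Let $\Phi_Y(t,x)$ be the fundamental solution of $\partial_t-\A_Y(t)D^2$ with pole $Y$, which is given by the Fourier transform. Define
\[
K_Y(t)=\int_{\bR^d}A^{ij}(t,x)D_{ij}\Phi_Y(t,x)\,dx,
\]
and let $M_Y(t,\tau)$, $s<\tau\le t$, be the solution of
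\[
\partial_tM_Y(t,\tau)=K_Y(t)M_Y(t,\tau),\qquad M_Y(\tau,\tau)=\I .
\]

Our first theorem needs no Dini condition of any kind. Constants may always depend on $d,N,\lambda,\Lambda,\Lambda_*$, and $\omega$. Estimates for $\Gamma$ and $m_Y$ are understood for almost every $Y$ and all $X$ in the stated range.

\begin{theorem}[Factorization]\label{thm1}
Let $\A\in\VMO$ satisfy \eqref{LH}. Then $P$ has a fundamental solution, and $\Gamma(X,\cdot)$ is unique up to null sets. It can be chosen so that, for almost every $Y$, $\Gamma(\cdot,Y)$ is a continuous solution of $Pu=0$ in $\{t>s\}$, and so that the following holds with a constant $T_0\in(0,1/4]$.

Let $0<\kappa<1/(4\Lambda_*)$, $\eta\in\bR^N$, and $h=t-s$. For $0<h\le T_0$,
\begin{equation}\label{fact}
\abs{\Gamma(X,Y)\eta-\Phi_Y(X)m_Y(t)\eta}\le\frac{\sigma(h)}{h^{d/2}}\,e^{-\kappa\abs{x-y}^2/h}\,\abs{m_Y(t)\eta},
\end{equation}
where $\sigma=\sigma_\kappa$ is bounded, independent of $Y$, and $\sigma(0+)=0$. For $0<h\le T$,
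\begin{equation}\label{massbd}
\abs{\Gamma(X,Y)\eta}\le\frac{C(\kappa,T)}{h^{d/2}}\,e^{-\kappa\abs{x-y}^2/h}\,\abs{m_Y(s+\min(h,T_0))\eta}.
\end{equation}
\end{theorem}

\begin{theorem}[Criterion for the Gaussian estimate]\label{thm2}
Let $\A\in\VMO$ satisfy \eqref{LH}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\abs{\Gamma(X,Y)}\le C(t-s)^{-d/2}$ for $0<t-s\le1$.
\item[(b)] For every $T>0$ and $0<\kappa<1/(4\Lambda_*)$ there is $C$ such that
\[
\abs{\Gamma(X,Y)}\le\frac{C}{(t-s)^{d/2}}\exp\Big\{-\kappa\frac{\abs{x-y}^2}{t-s}\Big\}\quad\text{for }0<t-s\le T.
\]
\item[(c)] $\abs{m_Y(t)}\le C$ for $0<t-s\le1$.
\end{enumerate}
If \eqref{SD} holds, they are also equivalent to
\begin{enumerate}
\item[(d)] $\abs{M_Y(t,\tau)}\le C$ for all $Y$ and $s<\tau\le t\le s+1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk}
Condition (d) holds whenever
\begin{equation}\label{absK}
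\sup_Y\int_s^{s+1}\abs{K_Y(t)}\,dt<\infty .
\end{equation}
Every $\A\in\DMO$ satisfies \eqref{SD}, because $\omega_2^2\le C\omega_1$, and also \eqref{absK}, by Lemma~\ref{lem:osc}. The converse is false. Take
\[
\A=\A_0(t)+\mathbf B\sum_{k\ge1}k^{-\gamma}\cos(2^kx_1),\qquad 1<\gamma\le\tfrac32,
\]
where $\A_0$ satisfies \eqref{LH} and $\mathbf B\ne0$ is constant and small. On a ball of radius $2^{-j}$ the terms with $k\le j$ oscillate by $O(j^{-\gamma})$. The lacunary tail has mean oscillation comparable to $j^{1/2-\gamma}$, both in $L_1$ and in $L_2$ \cite[Chapter V]{Zyg}. So \eqref{SD} holds and $\A\in\VMO\setminus\DMO$. The Fourier transform gives $\abs{K_Y(t)}\le C\sum_kk^{-\gamma}4^ke^{-c4^k(t-s)}$, so \eqref{absK} holds too.
\end{remark}

The operator $\partial_t-\Lambda\Delta$ shows that (b) cannot hold with $\kappa>1/(4\Lambda)$ in general. For scalar equations we can treat the endpoint. Set
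\[
\nu_+=(d-1)\Big(1-\frac\lambda\Lambda\Big),\qquad \nu_-=(d-1)\Big(\frac\Lambda\lambda-1\Big).
\]

\begin{theorem}[Optimal scalar estimates]\label{thm3}
Let $N=1$, let $\A\in\VMO$ satisfy \eqref{LH}, and let $T>0$. If \textup{(a)} holds, then for $0<h=t-s\le T$,
\begin{equation}\label{up}
\Gamma(X,Y)\le\frac{C}{h^{d/2}}\Big(1+\frac{\abs{x-y}}{\sqrt h}\Big)^{\nu_+}\exp\Big\{-\frac{\abs{x-y}^2}{4\Lambda h}\Big\}.
\end{equation}
If $m_Y(t)\ge c_0>0$ for $0<t-s\le T_0$, then for $0<h\le T$,
\begin{equation}\label{low}
\Gamma(X,Y)\ge\frac{c}{h^{d/2}}\Big(1+\frac{\abs{x-y}}{\sqrt h}\Big)^{-\nu_-}\exp\Big\{-\frac{\abs{x-y}^2}{4\lambda h}\Big\}.
\end{equation}
Under \eqref{SD}, both estimates hold for every $T$ if and only if
\begin{equation}\label{twoK}
\sup\Big\{\Big|\int_\tau^tK_Y\Big|:Y\in\bR^{d+1},\ s<\tau\le t\le s+1\Big\}<\infty .
\end{equation}
In particular, both hold when $\A\in\DMO$.
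\end{theorem}

\begin{theorem}[Sharpness]\label{thm4}
Let $N=1$ and $d\ge2$.
\begin{enumerate}
\item[(i)] Let $\lambda<\Lambda$ and $\gamma<1$. There are coefficients satisfying \eqref{LH}, uniformly H\"older continuous in $x$, for which \eqref{up} fails with $\gamma\nu_+$ in place of $\nu_+$, and \eqref{low} fails with $\gamma\nu_-$ in place of $\nu_-$. Here $T=1$.
\item[(ii)] Let $\varrho$ be a concave modulus of continuity with $\int_0^1\varrho(r)^2\,dr/r=\infty$. There is a uniformly elliptic $\A=\A(x)$ with $\abs{\A(x)-\A(x')}\le C\varrho(\abs{x-x'})$ for which \eqref{absK}, and hence \textup{(d)}, holds, while \textup{(a)} fails.
\end{enumerate}
\end{theorem}

We now compare these results with earlier work. In divergence form, scalar Gaussian bounds need no regularity of the coefficients \cite{Aronson}. In non-divergence form they can fail for continuous coefficients \cite{Ilin,FK,Safonov}; see \cite{Kroger} for the sharpness of the Dini condition in the related $L_1$ estimate. Escauriaza \cite{Esc} proved scalar bounds containing a positive adjoint solution as a weight. Theorem~\ref{thm1} can be read as an asymptotic counterpart of his result for systems, where positivity is not available.

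Two-sided scalar bounds for $\DMO$ coefficients are due to Dong, Escauriaza, and Kim \cite{DEK}. Kim, Lee, and Sakellaris \cite{KLS} derived them from local boundedness and the weak Harnack inequality for the adjoint operator, and pointed out that it was unclear when Escauriaza's weight can be removed. By a method valid for systems, Dong, Kim, and Lee \cite{DKL} constructed $\Gamma$ and proved a sub-Gaussian bound for $\A\in\DMO$, and a Gaussian bound for coefficients Dini continuous in $x$. They recently obtained the Gaussian upper bound for systems with $\DMO$ coefficients, with an unspecified $\kappa$ \cite[Section~4]{DKL26}. To our knowledge, that is the strongest previous result. Theorems~\ref{thm2} and \ref{thm3} enlarge the class of coefficients, give a condition that is also necessary, and identify the rate of decay. Two questions are left open: the endpoint $\kappa=1/(4\Lambda_*)$ for systems, and an explicit criterion in terms of $\A$ when \eqref{SD} fails. By Theorem~\ref{thm4}(ii), such a criterion cannot be (d).

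The proofs follow an approximate fundamental solution through dyadic time scales. At each step its mass changes slowly and its mean zero part contracts, as in the renormalization method of Bricmont, Kupiainen, and Lin \cite{BKL}. The mass then solves an ordinary differential equation whose linear part is $K_Y$ and whose remainder is quadratic in the oscillation of $\A$. Combining a square Dini condition with an explicit integral or dynamical system is an idea of Maz'ya and McOwen \cite{MM07,MM10,MM11}, who used it for elliptic equations. A dyadic version of $\Phi_Y$ appears in \cite[Lemma~3.3]{DKL26}. The exponential weights come from Davies \cite{Davies}, and our barriers refine the one in \cite[Lemma~3.1]{Esc}.

Section~\ref{sec2} collects weighted estimates. Sections~\ref{sec3}--\ref{sec6} prove the four theorems in order.

\section{Preliminaries}\label{sec2}

Throughout, $\A\in\VMO$. We abbreviate $L_p((a,b)\times\bR^d)$ to $L_p(a,b)$, and similarly for $W^{1,2}_p$. We write $[u]=\abs u+\abs{Du}+\abs{D^2u}+\abs{\partial_tu}$.

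Suppose that $\A_0(t)$ satisfies \eqref{LH} and \eqref{star}, as averages of $\A$ do. Let $\Phi(t,\tau,\cdot)$ be the convolution kernel of the evolution of $\partial_t-\A_0(t)D^2$ from time $\tau$ to time $t$. Then $\int\Phi\,dx=\I$, and for $\kappa<1/(4\Lambda_*)$ and $l\ge0$,
\begin{equation}\label{frozen}
\abs{D^l\Phi(t,\tau,x)}\le C(t-\tau)^{-(d+l)/2}e^{-\kappa\abs x^2/(t-\tau)}.
\end{equation}
Indeed, by \eqref{LH} the left side of \eqref{star} is at least $(\frac\lambda2\abs\xi^2-C\abs\zeta^2)\abs\eta^2$. A convex combination with \eqref{star} gives the lower bound $(c\abs\xi^2-\Lambda'\abs\zeta^2)\abs\eta^2$ for any $\Lambda'>\Lambda_*$. Thus $\abs{\hat\Phi(\xi+\mathrm i\zeta)}\le e^{(t-\tau)(\Lambda'\abs\zeta^2-c\abs\xi^2)}$, and \eqref{frozen} follows by shifting the contour to $\zeta=x/(2\Lambda'(t-\tau))$.

The next lemma is the whole space $L_p$ theorem of Dong and Kim \cite{DK}; for $N=1$ see \cite{Kr07}.

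\begin{lemma}\label{lem:Lp}
Let $1<p<\infty$, and let $b^i$ and $c$ be measurable matrices bounded by $b$. For $f\in L_p(t_0,t_0+T)$ there is a unique $u\in W^{1,2}_p(t_0,t_0+T)$ with $Pu+b^iD_iu+cu=f$ and $u(t_0,\cdot)=0$. It satisfies $\norm u_{W^{1,2}_p}\le C(p,b,T)\norm f_{L_p}$. If $f$ lies in several spaces $L_p$, the solution does not depend on $p$.
\end{lemma}

The rescaled coefficients $\A(r^2t,rx)$ have modulus $\omega(r\,\cdot)$. Hence Lemma~\ref{lem:Lp} and the following lemma apply to them uniformly for bounded $r$.

\begin{lemma}\label{lem:w}
Let $1<p<\infty$, $1\le q\le p$, and $t_0<t_1<t_2$. Let $\psi(x)$ have Lipschitz constant at most $b$. For $u\in W^{1,2}_p(t_0,t_2)$,
\[
\norm{e^\psi[u]}_{L_p(t_1,t_2)}\le C\norm{e^\psi Pu}_{L_p(t_0,t_2)}+C\norm{e^\psi u}_{L_q(t_0,t_1)}.
\]
Here $C$ depends on $p,q,b$, an upper bound for $t_2-t_0$, and a lower bound for $t_1-t_0$. If $p>(d+2)/2$, the right side also bounds $\norm{e^\psi u}_{L_\infty(t_1,t_2)}$.
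\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\psi$ is bounded above. After mollification we may also assume $\abs{D\psi}+\abs{D^2\psi}\le Cb$. Then $w=e^\psi u$ belongs to $W^{1,2}_p$, and $e^\psi Pu=Pw+b^iD_iw+cw$ with bounded $b^i$ and $c$. Let $\chi(t)$ increase smoothly from $0$ at $t_0$ to $1$ at $t_1$. Lemma~\ref{lem:Lp} and H\"older's inequality give
\begin{align*}
\norm{\chi^nw}_{W^{1,2}_p}&\le C\norm{e^\psi Pu}_{L_p}+C\norm{\chi^{n-1}w}_{L_p(t_0,t_1)}\\
&\le C\norm{e^\psi Pu}_{L_p}+C\norm{\chi^nw}_{L_{p_1}}^{1-1/n}\norm w_{L_q(t_0,t_1)}^{1/n},
\end{align*}
where $\frac1p=\frac{n-1}{np_1}+\frac1{nq}$. For large $n$, the exponent $p_1\ge p$ is so close to $p$ that $W^{1,2}_p\subset L_{p_1}$. Young's inequality gives the estimate. The last assertion is the Sobolev embedding.
\end{proof}

\begin{lemma}\label{lem:D}
Let $\Lambda'>\Lambda_*$, $0<4r^2\le t\le T$, and $\abs\zeta\le1/r$. Suppose that $Pu=0$ and $u\in W^{1,2}_p(r^2/16,t)$ for all $p\in(1,\infty)$. Then
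\[
e^{\zeta\cdot x}\abs{u(t,x)}\le C(\Lambda',T)\,r^{-d-2}e^{\Lambda't/r^2}\int_{r^2/16}^{r^2/4}\int_{\bR^d}e^{\zeta\cdot z}\abs{u(\tau,z)}\,dz\,d\tau .
\]
\end{lemma}

\begin{proof}
Rescale by $r$. Then $\abs\zeta\le1$, the final time is $H=t/r^2\ge4$, and the modulus is $\omega(r\,\cdot)$. Put $w=e^{\zeta\cdot x}u$ and $J=\norm w_{L_1(1/16,1/4)}$. We shall fix a small $r_*>0$ below. If $r\ge r_*$, then $H$ is bounded and Lemma~\ref{lem:w} suffices. So let $r<r_*$.

By Lemma~\ref{lem:w}, $w\in W^{1,2}_2(1,H)$, and $y(\tau):=\norm{w(\tau,\cdot)}^2_{L_2}\le CJ^2$ for $1\le\tau\le3$. Moreover,
\[
\partial_\tau w=A^{ij}(D_i-\zeta_i)(D_j-\zeta_j)w.
\]
Take $L\ge1$ and $\varphi\in C_c^\infty(B_1)$ with $\int\varphi^2=1$. Set $w_z=L^{-d/2}\varphi((x-z)/L)\,w$. This function solves the same equation with coefficients $\bar\A_{z,L}(\tau)$, up to an error bounded by
\[
CL^{-d/2}1_{B_L(z)}\big(\abs{\A-\bar\A_{z,L}}+L^{-1}\big)[w].
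\]
Multiply by $w_z$, use Plancherel's theorem and \eqref{star}, and integrate in $z$. We get
\[
y'\le2\Lambda_*y+C\int_{\bR^d}(\beta+L^{-1})[w]\abs w\,dx,\quad \beta(\tau,x)=\fint_{B_L(x)}\abs{\A(\tau,x)-\bar\A_{z,L}(\tau)}\,dz .
\]
The function $\beta$ is bounded, and $\int_Q\beta\le CL^{d+2}\omega(Lr)$ for every unit cube $Q\subset\bR^{d+1}$. Also, $W^{1,2}_2(Q)\subset L_q(Q)$ for some $q>2$. Given $\delta>0$, H\"older's inequality therefore yields
\[
\int_Q(\beta+L^{-1})[w]\abs w\le\delta\norm w^2_{W^{1,2}_2(Q)},
\]
provided that $L$ is large and then $r_*$ is small. By Lemma~\ref{lem:w} on unit time intervals, $\norm w^2_{W^{1,2}_2(2,\tau)}\le C\int_1^\tau y$ for $\tau\ge3$. Hence
\[
y(\tau)\le CJ^2+(2\Lambda_*+C\delta)\int_1^\tau y ,
\]
with $C$ independent of $\delta$. For small $\delta$, Gronwall's inequality gives $y(\tau)\le CJ^2e^{2\Lambda'\tau}$. Finally, apply Lemma~\ref{lem:w} on $(H-2,H)$ with $p=d+2$ and $q=2$.
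\end{proof}

When the pole is fixed we translate it to $Y=0$ and write $\Phi$, $K$, $M$ for $\Phi_Y$, $K_Y$, $M_Y$. Define
\[
\theta(r)^2=\frac1{r^{d+2}}\int_{r^2/4}^{r^2}\int_{\bR^d}\abs{\A-\A_Y}^2e^{-\abs x/r}\,dx\,dt,\qquad \Theta(r)=\sum_{j\ge0}(2/3)^j\,\theta(2^{-j}r).
\]

\begin{lemma}\label{lem:osc}
The function $\Theta$ is bounded and $\Theta(0+)=0$, uniformly in $Y$. Moreover, $\abs{K(t)}\le C/t$, and for $r\le1$,
\[
\sum_{l\ge0}\Theta(2^{-l}r)^2\le C+C\int_0^1\frac{\omega_2(\rho,Y)^2}{\rho}\,d\rho,\qquad \int_0^1\abs K\le C+C\int_0^1\frac{\omega_1(\rho,Y)}\rho\,d\rho .
\]
\end{lemma}

\begin{proof}
Let $R=2^jr$ with $j\ge0$, and let $p\in\{1,2\}$. For $r^2/4<t\le r^2$, the difference $\A_Y(t)-\bar\A_{0,R}(t)$ is the average of $\A-\bar\A_{0,R}$ over $B_{\sqrt t}$. Therefore
\[
r^{-d-2}\int_{r^2/4}^{r^2}\int_{B_R}\abs{\A-\A_Y}^p\le C2^{(2d+2)j}\omega_p(R,Y)^p .
\]
Since $\int D^2\Phi\,dx=0$, we have $K=\int(\A-\A_Y)D^2\Phi\,dx$. Summing over dyadic annuli and using \eqref{frozen}, we obtain
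\[
\theta(r)^2\le C\sum_{j\ge0}2^{-j}\omega_2(2^jr,Y)^2,\qquad \int_{r^2/4}^{r^2}\abs K\le C\sum_{j\ge0}2^{-j}\omega_1(2^jr,Y).
\]
The assertions follow, because $\omega_2^2\le C\omega_1\le C$ and $\omega_p(\rho,Y)\le C\omega_p(\rho',Y)$ for $\rho\le\rho'\le2\rho$. The bound $\abs{K(t)}\le C/t$ comes directly from \eqref{frozen}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Approximate fundamental solutions}
Fix any pole and translate it to $Y=0$. For $\eps>0$ let
\[
r_k=2^k\eps,\qquad J_k=(r_k^2/4,\,r_k^2],\qquad f_\eps(t,x)=\abs{J_0}^{-1}1_{J_0}(t)\Phi(t,x).
\]
Let $u_\eps$ be the matrix solution of $Pu_\eps=f_\eps$ that vanishes for $t\le\eps^2/4$. Put $m_\eps(t)=\int u_\eps(t,x)\,dx$. By Lemma~\ref{lem:w}, $e^{b\abs x}[u_\eps]\in L_p(0,T)$ for all finite $b$, $T$, and $p>1$. This justifies the integrations below.

\begin{proposition}\label{prop}
There are $T_0\in(0,1/4]$, $C$, and a bounded function $\sigma_0$ with $\sigma_0(0+)=0$, all independent of $Y$ and $\eps$, with the following properties. For $4\eps^2\le\tau\le t\le T_0$ and $\eta\in\bR^N$, we have $\abs{m_\eps(4\eps^2)-\I}\le\frac12$ and
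\begin{gather}
C^{-1}(\tau/t)^{1/2}\abs{m_\eps(\tau)\eta}\le\abs{m_\eps(t)\eta}\le C(t/\tau)^{1/2}\abs{m_\eps(\tau)\eta},\label{p1}\\
\abs{u_\eps(t,x)\eta}\le Ct^{-d/2}e^{-\abs x/\sqrt t}\abs{m_\eps(t)\eta},\label{p2}\\
\abs{u_\eps(t,x)\eta-\Phi(t,x)m_\eps(t)\eta}\le\sigma_0(t)t^{-d/2}\abs{m_\eps(t)\eta}.\label{p3}
\end{gather}
Furthermore, on each $J_k$ with $k\ge2$ and $r_k^2\le4T_0$,
\begin{equation}\label{p4}
m_\eps'=(K+E_\eps)m_\eps,\qquad\text{where }\int_{J_k}\abs{E_\eps}\le C\Theta(r_k)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta$ and set
\[
v=u_\eps\eta,\qquad \mu=m_\eps\eta,\qquad w=v-\Phi\mu,\qquad g=(\A-\A_Y)D^2v .
\]
Integrating the equation in $x$, and then using $(\partial_t-\A_YD^2)\Phi=0$, we find
\begin{equation}\label{split}
\mu'=\abs{J_0}^{-1}1_{J_0}\eta+\int g\,dx,\qquad \partial_tw-\A_YD^2w=\tilde g:=g-\Phi\int g\,dx .
\end{equation}
Note that $\int\tilde g\,dx=0$ and that $w=0$ for $t\le\eps^2/4$. Write
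\[
\norm h_k=\int e^{\abs x/r_k}\abs h\,dx,\qquad a_k=\sup_{t\in J_k}\norm{v(t)}_k,\qquad \gamma_k=\int_{J_k}\norm{g(t)}_k\,dt .
\]
Also let $\theta_k=\theta(r_k)$, $\Theta_k=\Theta(r_k)$, $\mu_k=\mu(r_k^2)$, and $\mu_{-1}=\eta$. Only indices with $r_k^2\le4T_0\le1$ are considered.

\emph{Step 1: two recursive inequalities.}
Let $\tilde a_0=\tilde a_1=\abs\eta$, and $\tilde a_k=a_{k-1}$ for $k\ge2$. We claim that
\begin{equation}\label{smooth}
r_k^{(d+2)/2}\norm{e^{2\abs x/r_k}D^2v}_{L_2(J_k)}+r_k^d\norm{e^{2\abs x/r_k}v}_{L_\infty(J_k)}\le C\tilde a_k .
\end{equation}
For $k\ge2$, this is Lemma~\ref{lem:w} with $q=1$, rescaled by $r_k$ and applied on $J_{k-1}\cup J_k$; observe that $2/r_k=1/r_{k-1}$. For $k=0,1$, use the same lemma with $(t_0,t_1)=(0,\eps^2/4)$ and bound $f_\eps$ by \eqref{frozen}. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{rec1}
\gamma_k\le C\theta_k\tilde a_k .
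\end{equation}

Next, $w(t)=\int_0^t\Phi(t,\tau,\cdot)*\tilde g(\tau)\,d\tau$, where $\Phi(t,\tau,\cdot)$ is the kernel for $\A_Y$. Let $t\in J_k$ and $\tau\in J_j$ with $\tau<t$. Then $\norm{\tilde g(\tau)}_j\le C\norm{g(\tau)}_j$, and
\[
\norm{\Phi(t,\tau,\cdot)*\tilde g(\tau)}_k\le C2^{j-k}\norm{\tilde g(\tau)}_j .
\]
For $j\ge k-1$ this is immediate from \eqref{frozen}. For $j\le k-2$ we have $t-\tau\ge3r_k^2/16$, and it follows from $\int\tilde g\,dx=0$ and
\[
\int e^{\abs x/r_k}\abs{\Phi(t,\tau,x-z)-\Phi(t,\tau,x)}\,dx\le C\frac{\abs z}{r_k}e^{\abs z/r_k}\le C2^{j-k}e^{\abs z/r_j}.
\]
Consequently,
\begin{equation}\label{rec2}
\sup_{t\in J_k}\norm{w(t)}_k\le C\sum_{j=0}^k2^{j-k}\gamma_j .
\end{equation}

\emph{Step 2: the mass controls the solution.}
Let $C_1$ be a large constant. Choose $T_0$ so that $C_1\theta(r)\le1/10$ for $r^2\le4T_0$. We prove by induction that
\begin{equation}\label{ind}
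\gamma_k\le C_1\theta_k\abs{\mu_{k-1}} .
\end{equation}
For $k=0$ this is \eqref{rec1}. Suppose that it holds up to $k$. By \eqref{split}, for $0\le j\le k$,
\begin{equation}\label{slow}
\abs{\mu(t)-\mu_{j-1}}\le\gamma_j\le\tfrac1{10}\abs{\mu_{j-1}}\qquad(t\in J_j\text{ if }j\ge1,\quad t=r_0^2\text{ if }j=0).
\end{equation}
Also, $\abs\mu\le\frac{11}{10}\abs\eta$ on $J_0$. Hence $\abs{\mu_{j-1}}\le(10/9)^{k-j+1}\abs{\mu_k}$, and $\abs\mu\le2\abs{\mu_k}$ on $J_k$. As $\frac12\cdot\frac{10}9<\frac23$, \eqref{rec2} yields
\begin{equation}\label{wL1}
\sup_{t\in J_k}\norm{w(t)}_k\le CC_1\Theta_k\abs{\mu_k}.
\end{equation}
Since $C_1\Theta_k\le3/10$ and $v=\Phi\mu+w$, we obtain $\tilde a_{k+1}\le C\abs{\mu_k}$, with $C$ independent of $C_1$. If $C_1$ is large enough, \eqref{rec1} now gives \eqref{ind} for $k+1$.

The bound for $m_\eps(4\eps^2)$ and \eqref{p1} follow from \eqref{slow}. In particular, $m_\eps(t)$ is invertible for $t\ge4\eps^2$. Estimate \eqref{p2} follows from \eqref{smooth}, since $\sqrt t\ge r_k/2$ on $J_k$.

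\emph{Step 3: the remainder.}
Let $k\ge2$ and $\tilde w=v-\Phi\mu_k$. On $J_{k-1}\cup J_k$ we have
\[
P\tilde w=(\A-\A_Y)D^2\Phi\,\mu_k,\qquad \tilde w-w=\Phi(\mu-\mu_k),\qquad \abs{\mu-\mu_k}\le C\Theta_k\abs{\mu_k}.
\]
By \eqref{wL1}, $\norm{\tilde w(t)}_k\le C\Theta_k\abs{\mu_k}$ on $J_{k-1}$. By \eqref{frozen} and the boundedness of $\A$, for $p\ge2$,
\[
r_k^{d+2-(d+2)/p}\norm{e^{\abs x/r_k}P\tilde w}_{L_p(J_{k-1}\cup J_k)}\le C\Theta_k^{2/p}\abs{\mu_k}.
\]
Apply Lemma~\ref{lem:w} to $\tilde w$ with $q=1$, first for $p=2$ and then for $p=d+2$. Returning to $w$, we get
\[
r_k^{(d+2)/2}\norm{e^{\abs x/r_k}D^2w}_{L_2(J_k)}\le C\Theta_k\abs{\mu_k},\qquad r_k^d\norm w_{L_\infty(J_k)}\le C\Theta_k^{2/(d+2)}\abs{\mu_k}.
\]
The second inequality and Lemma~\ref{lem:osc} prove \eqref{p3}. On $J_k$, \eqref{split} gives $\mu'-K\mu=\int(\A-\A_Y)D^2w\,dx$. So the first inequality implies
\[
\int_{J_k}\abs{(m_\eps'-Km_\eps)\eta}\,dt\le C\theta_k\Theta_k\abs{m_\eps(r_k^2)\eta}.
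\]
Let $\eta$ run over the columns of $m_\eps(r_k^2)^{-1}$. By \eqref{slow}, $\abs{m_\eps(r_k^2)m_\eps(t)^{-1}}\le2$ on $J_k$. This proves \eqref{p4} with $E_\eps=(m_\eps'-Km_\eps)m_\eps^{-1}$.
\end{proof}

\subsection{Construction of the fundamental solution}
Let $p>(d+2)/2$. By Lemma~\ref{lem:Lp} and the Sobolev embedding, $f\mapsto u(X)$ is bounded on $L_p(t-T,t)$. The Riesz representation theorem gives a kernel $\Gamma(X,\cdot)$, unique up to null sets, that lies in $L_{p/(p-1)}(t-T,t)$ for every $T$. Denoting the pole by a superscript, we have
\begin{equation}\label{rep}
u_\eps^Y(X)=\int\Gamma(X,Z)f_\eps^Y(Z)\,dZ .
\end{equation}
The functions $f_\eps^Y$ have integral $\I$ and obey \eqref{frozen}. Therefore $u_\eps^Y(X)\to\Gamma(X,Y)$ whenever $s<t$ and $Y$ is a parabolic Lebesgue point of $\Gamma(X,\cdot)$. Thus, for almost every $Y$, $u_\eps^Y$ converges on a fixed countable dense set of points $X$ with $t>s$.

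Fix such a pole $Y=0$ and let $0<\tau<T$. By \eqref{p1}, \eqref{p2}, and Lemma~\ref{lem:w}, the functions $e^{\abs x}[u_\eps]/\abs{m_\eps(T_0)}$ are bounded in $L_p(\tau,T)$ as $\eps\to0$, for every $p\in(1,\infty)$. Hence $u_\eps/\abs{m_\eps(T_0)}$ is precompact in $C([\tau,T];L_1\cap L_\infty)$.

Suppose that $\abs{m_\eps(T_0)}\to\infty$ along a sequence. A limit of $u_\eps/\abs{m_\eps(T_0)}$ would be continuous and vanish on a dense set, while its integral at time $T_0$ would have norm one. This is impossible. So $u_\eps$ itself is precompact, and therefore converges.

We take $\lim_{\eps\to0}u_\eps^Y(X)$ as the representative of $\Gamma(X,Y)$. It is jointly measurable because $u_\eps^Y(X)$ is continuous in $(X,Y)$. For almost every $Y$, the limit solves $Pu=0$ and lies in every $W^{1,2}_p(s+\tau,s+T)$. Moreover, $m_\eps\to m_Y$, and \eqref{p1}--\eqref{p3} hold for $\Gamma(\cdot,Y)$ and $m_Y$ when $0<\tau\le t\le T_0$.

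\subsection{Gaussian decay}
Let $0<t\le T$, and choose $\Lambda'>\Lambda_*$ with $\kappa<1/(4\Lambda')$. Put
\[
\zeta=\frac{x}{2\Lambda't},\qquad r^{-2}=\abs\zeta^2+\frac{\max(4,T/T_0)}t .
\]
Then $4r^2\le t$ and $r^2\le T_0$. For $r^2/16\le\tau\le r^2/4$, \eqref{p2} and \eqref{p1} give
\[
\int e^{\abs z/r}\abs{\Gamma(\tau,z,Y)\eta}\,dz\le C\abs{m_Y(\tau)\eta}\le C\frac{\sqrt t}r\abs{m_Y(\min(t,T_0))\eta}.
\]
By Lemma~\ref{lem:D},
\[
\abs{\Gamma(t,x,Y)\eta}\le Ct^{-d/2}(\sqrt t/r)^{d+1}e^{-\abs x^2/(4\Lambda't)}\abs{m_Y(\min(t,T_0))\eta}.
\]
Since $\sqrt t/r\le C(1+\abs x/\sqrt t)$, this proves \eqref{massbd}. Now use \eqref{massbd} and \eqref{frozen} with some $\kappa'\in(\kappa,1/(4\Lambda_*))$, and take a weighted geometric mean with \eqref{p3}. We obtain \eqref{fact} with $\sigma=C\sigma_0^{1-\kappa/\kappa'}$.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

Statement (b) implies (a) and (c). By \eqref{massbd}, (b) follows as soon as $m_Y(t)$ is bounded for $t-s\le T_0$. Assume (a). By \eqref{massbd}, for a sufficiently large constant $L$ and $t-s\le T_0$,
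\[
\abs{m_Y(t)}\le\int_{\abs{x-y}\le L\sqrt{t-s}}\abs{\Gamma(t,x,Y)}\,dx+\tfrac12\abs{m_Y(t)}\le CL^d+\tfrac12\abs{m_Y(t)}.
\]
Thus (a), (b), and (c) are equivalent.

If (b) holds, then \eqref{rep} and Fubini's theorem give, for every pole,
\begin{equation}\label{avg}
m_\eps(t)=\int m_Z(t)f_\eps(Z)\,dZ\qquad(t>\eps^2).
\end{equation}
Since also $m_\eps\to m_Y$ for almost every $Y$, statement (b) is equivalent to
\begin{equation}\label{meps}
\abs{m_\eps(t)}\le C\quad\text{for every pole and }4\eps^2\le t\le T_0 .
\end{equation}

Now assume \eqref{SD}. Since $\abs{K(t)}\le C/t$, the matrix $M(t,\tau)$ is bounded when $t/\tau$ is bounded. So it is enough to consider (d) for $t\le T_0$. By \eqref{p4} and Lemma~\ref{lem:osc}, $\int_{4\eps^2}^{T_0}\abs{E_\eps}\le C$. Variation of constants gives
\begin{equation}\label{voc}
m_\eps(t)=M(t,4\eps^2)m_\eps(4\eps^2)+\int_{4\eps^2}^tM(t,\tau)E_\eps(\tau)m_\eps(\tau)\,d\tau .
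\end{equation}
If (d) holds, Gronwall's inequality yields \eqref{meps}.

Conversely, assume \eqref{meps} and fix $t\le T_0$. Set $\tau_l=4^{-l}t$ and $\phi_l=\abs{M(t,\tau_l)}$. Use \eqref{voc} with $4\eps^2=\tau_n$. The relevant intervals $J_k$ are then $(\tau_{l+1},\tau_l]$ with $0\le l<n$, and on each of them $\abs{M(t,\cdot)}\le C\phi_l$. Since $\abs{m_\eps(4\eps^2)^{-1}}\le2$, \eqref{p4} gives
\[
\phi_n\le C+C\sum_{l<n}\Theta(2^{-l}\sqrt t)^2\phi_l .
\]
The coefficients in this sum do not depend on $n$, and their total is uniformly bounded by Lemma~\ref{lem:osc}. The discrete Gronwall inequality gives $\phi_n\le C$, and (d) follows.\qed

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

In this section and the next, $N=1$ and $\A$ is a symmetric $d\times d$ matrix with $\lambda\I\le\A\le\Lambda\I$. We use the maximum principle for continuous functions in $W^{1,2}_{d+1,\mathrm{loc}}$ \cite{Kr76}. It gives $u_\eps\ge0$, and hence $\Gamma\ge0$.

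\subsection{Barriers}
Consider
\[
V(t,x)=t^{b-n/2}(L+q)^{-b}e^{-q/4},\qquad q=\frac{\abs x^2}{\ell t}.
\]
Let $V_+$ correspond to $(\ell,n,b,L)=(\Lambda,\,d-\nu_+,\,2,\,24)$, and let $V_-$ correspond to $(\ell,n,b,L)=(\lambda,\,d+\nu_-,\,-\Lambda/\lambda,\,16\Lambda/\lambda)$.

\begin{lemma}\label{lem:bar}
We have $PV_+\ge0$ and $PV_-\le0$ for $t>0$.
\end{lemma}

\begin{proof}
After rescaling $x$, we may assume $\ell=1$. Put
\[
a=\frac{\A x\cdot x}{\abs x^2},\quad \beta=\frac b{L+q},\quad g=\frac14+\beta,\quad H=4q\Big(g^2+\frac\beta{L+q}\Big)-2g .
\]
Direct differentiation gives
\[
\frac{t\,PV}V=\beta\Big(L+2n-\frac{4(b+1)q}{L+q}\Big)+2g\big(\tr\A-a-(n-1)\big)+(1-a)H .
\]

For $V_+$, the first term is at least $24/(24+q)$. The second is nonnegative, since $\tr\A-a\ge(d-1)\lambda=n-1$. Also $0\le1-a\le1$ and $H\ge q/4-2/3$. So the third term is at least $-2/3$, and it is nonnegative for $q\ge8/3$. For $q\le8/3$ the first term is at least $9/10$. Thus $PV_+\ge0$.

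For $V_-$, we have $\Lambda\ge1$ and $-1/16\le\beta<0$, so $3/16\le g\le1/4$. The first term is at most $-16\Lambda^2/(16\Lambda+q)$. The second is nonpositive, since $\tr\A-a\le(d-1)\Lambda=n-1$. Also $0\le a-1\le\Lambda-1$ and $H\ge q/8-1/2$. So the third term is at most $(\Lambda-1)/2$, and it is nonpositive for $q\ge4$. For $q\le4$ the first term is at most $-4\Lambda/5$. Thus $PV_-\le0$.
\end{proof}

\subsection{The two estimates}
Take $Y=0$ and $v=\Gamma(\cdot,Y)$. Fix $(t,x)$ with $0<t\le T$, and put
\[
R=1+\abs x/\sqrt t,\qquad \rho=c_1\sqrt t/R,
\]
where $c_1\in(0,1/2]$ is a constant. If $\abs{t'-t}\le2\rho^2$, then $\abs x^2\abs{1/t'-1/t}\le1$. Hence, for either barrier,
\begin{equation}\label{size}
\rho^{n-2b-d}\,V(t',x)\simeq t^{-d/2}R^{d-n}e^{-\abs x^2/(4\ell t)} .
\end{equation}

Assume (a). By Theorem~\ref{thm2} with $\kappa=1/(8\Lambda)$, and with the parameters of $V_+$,
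\[
v(\rho^2,z)\le C\rho^{-d}e^{-\abs z^2/(8\Lambda\rho^2)}\le C\rho^{n-2b-d}V_+(3\rho^2,z)\qquad(z\in\bR^d).
\]
The maximum principle gives $v(t,x)\le C\rho^{n-2b-d}V_+(t+2\rho^2,x)$. By \eqref{size}, this is \eqref{up}.

Next assume $m_Y\ge c_0$. The function $\Phi(\tau,\cdot)$ is the Gaussian density with covariance $2\int_0^\tau\A_Y$. So by \eqref{fact} there is $T_1>0$ such that $v(\tau,z)\ge c\tau^{-d/2}$ for $\abs z^2\le\tau\le T_1$. Choose $c_1$ with $2c_1^2T\le T_1$. Then $v\ge c\rho^{-d}$ on $[\rho^2,2\rho^2]\times\bar B_\rho$.

Now use the parameters of $V_-$. On the side and the top of this cylinder, $V_-(\tau-\rho^2,z)\le C\rho^{2b-n}$. Outside the cylinder, the same function tends to zero as $\tau\downarrow\rho^2$ and as $\abs z\to\infty$. Apply the maximum principle first in $(\rho^2,2\rho^2)\times\{\abs z>\rho\}$, and then in $(2\rho^2,t)\times\bR^d$. We obtain $v(t,x)\ge c\rho^{n-2b-d}V_-(t-\rho^2,x)$. By \eqref{size}, this is \eqref{low}.

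\subsection{The two-sided criterion}
Under \eqref{SD}, Proposition~\ref{prop} and Lemma~\ref{lem:osc} give
\[
\Big|\log m_\eps(t)-\int_{4\eps^2}^tK\Big|\le C\qquad(4\eps^2\le t\le T_0).
\]
If \eqref{twoK} holds, then $m_\eps\simeq1$. Hence $m_Y\simeq1$ for $t-s\le T_0$, and both \eqref{up} and \eqref{low} follow. Conversely, these two estimates imply $m_Z(t)\simeq1$ on time intervals of length at most one. Then $m_\eps\simeq1$ by \eqref{avg}, because $f_\eps\ge0$. Together with $\abs{K(t)}\le C/t$, this gives \eqref{twoK}. The assertion about $\DMO$ follows from Remark~\ref{rmk}.\qed

\section{Proof of Theorem~\ref{thm4}}\label{sec6}

\subsection{The polynomial factors}
Let $(\ell,\ell')$ be $(\Lambda,\lambda)$ or $(\lambda,\Lambda)$. Rescale $x$ so that $\ell=1$, and put $a=\ell'/\ell$ and $n=1+(d-1)a$. Then $d-n$ equals $\nu_+$ in the first case and $-\nu_-$ in the second. Fix $\delta\in(0,1/2)$ with $1-2\delta>\gamma$. For large $R$, let
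\[
\tau=R^{-2+4\delta},\qquad \mathcal K=\bar B_{R^{1-\delta}}(Re_1),
\]
and let $p(t,x)$ be the point of $\mathcal K$ nearest to $x/t$. Define
\[
\A=\I\quad(0<t\le\tau),\qquad \A=a\I+(1-a)\frac{p\otimes p}{\abs p^2}\quad(\tau<t\le1).
\]
The eigenvalues of $\A$ belong to $\{1,a\}$. Since $\abs p\ge R/2$ and $\abs{Dp}\le1/\tau$,
\[
\abs{\A(t,x)-\A(t,x')}\le C\min(R^{-\delta},R\abs{x-x'})\le C\abs{x-x'}^{\delta/(1+\delta)}
\]
uniformly in $R$. Let $v$ be the fundamental solution with pole $0$. It equals the heat kernel for $t\le\tau$. We claim that
\begin{equation}\label{claim}
v(1,Re_1)=(1+o(1))(4\pi)^{-d/2}R^{(1-2\delta)(d-n)}e^{-R^2/4}\qquad(R\to\infty).
\end{equation}

Set $S(t,x)=\max_{\xi\in\mathcal K}(\xi\cdot x/2-t\abs\xi^2/4)$. The maximum is attained at $p$. Thus $S$ is convex in $x$, $DS=p/2$, and $\partial_tS=-\abs p^2/4$. Also $S\le\abs x^2/(4t)$, with equality when $x/t\in\mathcal K$. As $\A p=p$, we have $P(e^{-S})=e^{-S}\A D^2S\ge0$. By the maximum principle,
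\[
0\le v\le(4\pi\tau)^{-d/2}e^{-S}\qquad(\tau\le t\le1).
\]

In the tube $\{\tau<t\le1,\ x/t\in\mathcal K\}$ we have $\A x=x$ and $\tr\A=n$. There the function
\[
U=(4\pi\tau)^{-d/2}(t/\tau)^{-n/2}e^{-\abs x^2/(4t)}
\]
solves $PU=0$. Hence $w=v/U$ solves $Pw+t^{-1}x\cdot Dw=0$ in the tube. Moreover, $w=1$ at $t=\tau$, and $0\le w\le\tau^{-n/2}$. The function
\[
Z=e^{(1+a)(1-\tau/t)}\sum_{i=1}^d\cosh\big(\sqrt\tau\,(x/t-Re_1)_i\big)
\]
is a positive supersolution of the same equation. On the side of the tube it is at least $\cosh(R^\delta/\sqrt d)$. Therefore
\[
\abs{w(1,Re_1)-1}\le\frac{\tau^{-n/2}\,d\,e^{1+a}}{\cosh(R^\delta/\sqrt d)}\to0,
\]
which proves \eqref{claim}.

Now undo the normalization and place these coefficients on consecutive time intervals $(k,k+1]$, $k\ge0$. Let $R=R_k\to\infty$, and alternate between the two choices of $(\ell,\ell')$. For $t\le0$ put $\A=\lambda\I$. The resulting coefficients are uniformly H\"older continuous in $x$. By \cite[Theorem~1.1]{DKL}, $\Gamma$ is continuous off the diagonal, so a bound valid for almost every pole also holds at the poles $(k,0)$. Since $1-2\delta>\gamma$, \eqref{claim} proves (i).

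\subsection{The square Dini condition}
We use coefficients of Gilbarg--Serrin type \cite{GS}. Write $r=\abs x$ and $\hat x=x/r$.

\begin{lemma}\label{lem:rad}
Let $\A=\alpha(r)\,\hat x\otimes\hat x+\beta(r)(\I-\hat x\otimes\hat x)$, where $\alpha$ and $\beta$ are positive, continuous, and equal to $1$ at $r=0$ and for large $r$. Suppose that
\[
F(r):=\int_r^\infty\Big(1-\frac{\beta(\rho)}{\alpha(\rho)}\Big)\frac{d\rho}\rho\to+\infty\qquad(r\to0).
\]
Then \textup{(a)} fails.
\end{lemma}

\begin{proof}
The function $W=\alpha^{-1}e^{(d-1)F}$ equals $1$ for large $r$ and tends to infinity as $r\to0$. Near the origin it is $O(r^{-\delta})$ for every $\delta>0$. For radial $\varphi$,
\[
r^{d-1}W\,\A D^2\varphi=(r^{d-1}\alpha W\varphi')'.
\]
Averaging over rotations, we get $\int W\A D^2\varphi\,dx=0$ for all $\varphi\in C_c^\infty(\bR^d)$. By density the same holds for $\varphi=u_\eps(t,\cdot)$ and almost every $t$, where the pole is $Y=0$. Hence
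\[
\int Wu_\eps(T_0,x)\,dx=\iint Wf_\eps\,dx\,dt\to\infty\qquad(\eps\to0).
\]
If (a) held, the left side would be bounded, by \eqref{meps} and \eqref{p2}.
\end{proof}

Fix a large $k_0$, and for $k\ge k_0$ define $\rho_k$ by $\varrho(\rho_k)=2^{-k}$. By concavity, $n_k:=\lfloor\rho_k/\rho_{k+1}\rfloor\ge2$. The assumption on $\varrho$ gives $\sum_k4^{-k}\log n_k=\infty$. Set
\[
h_k(r)=2^{-k}\rho_{k+1}\big(1-\cos(r/\rho_{k+1})\big)\,1_{[2\pi\rho_{k+1},\,2\pi n_k\rho_{k+1}]}(r),\qquad g=\sum_{k\ge k_0}h_k',
\]
and
\[
\A=\I+\sum_{k\ge k_0}\mathbf G_k,\qquad \mathbf G_k=h_k'(r)(2\I-\hat x\otimes\hat x).
\]
The supports of the $\mathbf G_k$ do not overlap. We have $\abs{\mathbf G_k}\le C2^{-k}$ and $\abs{D\mathbf G_k}\le C2^{-k}/\rho_{k+1}$. By the concavity of $\varrho$, it follows that $\abs{\A(x)-\A(x')}\le C\varrho(\abs{x-x'})$.

We first check \eqref{absK}. Let $Y$ be arbitrary and $h=t-s$. The Lipschitz bound for $\mathbf G_k$ and $\int D^2\Phi_Y\,dx=0$ give
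\[
\Big|\int\mathbf G_kD^2\Phi_Y\,dx\Big|\le C2^{-k}\rho_{k+1}^{-1}h^{-1/2}.
\]
On the other hand, $h_k'(r)=\hat x\cdot D(h_k(r))$. Integrating by parts and using $d\ge2$, we bound the same quantity by
\[
C2^{-k}\rho_{k+1}\int\big(\abs x^{-1}\abs{D^2\Phi_Y}+\abs{D^3\Phi_Y}\big)\,dx\le C2^{-k}\rho_{k+1}h^{-3/2}.
\]
Use the first bound for $h\le\rho_{k+1}^2$ and the second for $h>\rho_{k+1}^2$. This gives $\int_s^\infty\abs{K_Y}\le C\sum_k2^{-k}$.

It remains to apply Lemma~\ref{lem:rad}. Here $\alpha=1+g$ and $\beta=1+2g$, so
\[
1-\frac\beta\alpha=-g+\frac{g^2}{1+g}.
\]
Integration by parts gives $\abs{\int_r^\infty h_k'\,d\rho/\rho}\le C2^{-k}$ for all $r$. Thus the linear term contributes a bounded amount to $F$. For the quadratic term,
\[
\int_0^\infty g^2\,\frac{d\rho}\rho\ge c\sum_k4^{-k}\log n_k=\infty .
\]
Hence $F(r)\to+\infty$, and (a) fails. This proves (ii).\qed

\end{document}
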